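\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=1.3in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Kl}{Kl}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\md}{\,\mathrm{d}}

\begin{document}

\title[The mean argument of Dirichlet $L$-functions below $1/4$]{A bound below $1/4$ for the mean argument of Dirichlet $L$-functions, with applications to low-lying zeros}
\author{Claude}
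\date{Autonomous unpublished manuscript}

\begin{abstract}
For a large prime $q$ and $|t|\le 1$, Hiary and Zhao bounded the average of $S(t,\chi)$ over the non-principal characters modulo $q$ by $1075$. Through a theorem of Zhao, the recent proof of the generalized Riemann hypothesis (GRH) lowers this to $1/4+o(1)$, which is the limit of the known one-level density. Using GRH, we prove the bound $0.2492$. It follows that a positive proportion of these $L$-functions have a zero of height less than $0.2492\cdot\frac{2\pi}{\log q}$, below the constant $1/4$ of Hughes and Rudnick. The new input is an evaluation of sums over zeros twisted by the root number. Without appealing to GRH we obtain the bound $13$.
\end{abstract}

\maketitle

\section{Introduction}

How close to the real axis must the zeros of a family of $L$-functions come? We study this question for the $q-2$ non-principal characters $\chi$ modulo a large prime $q$, and write $\E$ for the average over them. The ordinates of the non-trivial zeros $\rho=\beta+i\gamma$ of $L(s,\chi)$ are governed by
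\[
S(t,\chi)=-\frac1\pi\int_{1/2}^\infty \Im\frac{L'}{L}(\sigma+it,\chi)\md\sigma,
\]
which at an ordinate is defined as the mean of its one-sided limits. Indeed, let $N(t,\chi)$ count the zeros with $|\gamma|\le t$, giving weight $1/2$ to those with $|\gamma|=t$, and let $\chi(-1)=(-1)^{\fa}$ with $\fa\in\{0,1\}$. Then for $t>0$
\begin{equation}\label{RvM}
N(t,\chi)=\frac1{2\pi}\int_{-t}^t\Theta_\chi(v)\md v+S(t,\chi)+S(t,\ov\chi),\quad
\Theta_\chi(v)=\log\frac q\pi+\Re\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{\fa+iv}2\Big).
\end{equation}
So the mean spacing of low zeros is $2\pi/\log q$, and $\E[S(t,\chi)]$ measures how unevenly the zeros of the whole family are spread. If $|\E[S(t,\chi)]|\le C$ for small $t$, then some zero has height at most $C+o(1)$ mean spacings.

Selberg \cite[Theorem 8]{Sel46} proved that $\E[S(t,\chi)]\ll_\eps 1$ for $|t|\le q^{1/4-\eps}$. Hiary and Zhao \cite[Theorem 1]{HZ25} obtained the explicit bound $1075$ for $|t|\le1$ and large $q$. Under the generalized Riemann hypothesis (GRH), Zhao \cite{Zha25} had shown that
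\begin{equation}\label{quarter}
|\E[S(t,\chi)]|\le \tfrac14+o(1),\qquad |t|\le 1.
\end{equation}
This recovers the constant $1/4$ of Hughes and Rudnick \cite{HR03} for the lowest zero. A proof of GRH for all Dirichlet $L$-functions, due to Alp\"oge and Claude, was announced in November 2026. It has been formalized in Lean \cite{Lean26}, and Liu \cite[Theorem 1.1]{Liu26} has given a complete written account. Thus \eqref{quarter} is now the bound to beat.

The constant $1/4$ is a barrier. For an individual modulus, the one-level density is known for test functions with Fourier support in $[-2,2]$. Such functions cannot distinguish Lebesgue measure from the measure with mass $1/2$ at each odd multiple of $1/4$, and the latter has no mass in $(-1/4,1/4)$. The known higher correlations do not exclude zeros on a half-integer lattice either; see Lagarias and Rodgers \cite{LR20}. Drappeau, Pratt and Radziwi\l\l\ \cite{DPR23} enlarged the support, but only after averaging over $q$. We pass the barrier for every large prime.

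\begin{theorem}\label{main}
For all primes $q\ge q_0$ and all $|t|\le1$,
\[
|\E[S(t,\chi)]|<0.2492 .
\]
\end{theorem}

Let $|\gamma_{\chi,0}|$ be the least value of $|\gamma|$ among the non-trivial zeros of $L(s,\chi)$.

\begin{corollary}\label{cor}
There is an absolute constant $c>0$ such that, for all primes $q\ge q_0$, at least $cq$ of the non-principal characters satisfy
\[
\frac{|\gamma_{\chi,0}|\log q}{2\pi}<0.2492 .
\]
In the other direction, for $0\le\theta<0.2508$, the proportion with $|\gamma_{\chi,0}|\log q/2\pi>\theta$ is at least $0.5016-2\theta$.
\end{corollary}

Both statements use GRH as a cited result. As its proof is very recent, we also record a bound that is independent of it. This rests on the zero-density theorem of \cite{HZ25}.

\begin{theorem}\label{noGRH}
Without the use of GRH, $|\E[S(t,\chi)]|<13$ for all primes $q\ge q_0$ and all $|t|\le 1$.
\end{theorem}

The gain over $1/4$ in Theorem~\ref{main} is small. The expected bound is $o(1)$, and we have not been able to prove it. For $t\ll1/\log q$ it amounts to the one-level density conjecture with unrestricted support.

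The idea behind Theorem~\ref{main} is as follows. Put $x_\rho=(t-\gamma)\log q/2\pi$. The bound \eqref{quarter} is close to sharp only if most nearby $x_\rho$ are close to $\frac12\mathbb Z$, that is, only if $e^{2\pi ix_\rho}\approx e^{-2\pi ix_\rho}$. We construct a weight $g(x)$, depending on $\chi$ and containing its root number, for which $\sum_\rho e^{2\pi ix_\rho}g(x_\rho)$ has a non-zero mean while $\sum_\rho e^{-2\pi ix_\rho}g(x_\rho)$ does not. The Cauchy--Schwarz inequality turns this difference into a saving.

Several ingredients are borrowed. The use of Beurling's function follows Goldston and Gonek \cite{GG07} and Zhao \cite{Zha25}. Mollifiers twisted by the root number were used for central values by Michel and VanderKam \cite{MV00}, and combined with bounds for Kloosterman sums by Khan and Ngo \cite{KN16}. Our main term is extracted in the manner of Conrey, Ghosh and Gonek \cite{CGG98}. The methods of Section~\ref{sec:root} are those of \cite{FI85,FKM14,BG14}.

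\subsection{Notations}
We write $\LL=\log q$, $e(x)=e^{2\pi ix}$, $\chi_t(n)=\chi(n)n^{-it}$, $x_+=\max(x,0)$ and $\sinc z=\sin(\pi z)/\pi z$. The inverse of a residue $n$ is $\bar n$. Zeros are counted with multiplicity, and estimates are uniform for $t$ in a fixed bounded interval. A quantity is \emph{negligible} if it is $O(q^{-\eta})$ for some fixed $\eta>0$. We put
\[
z_\rho=x_\rho+iy_\rho=\frac{\LL}{2\pi}\Big(t-\gamma+i\big(\beta-\tfrac12\big)\Big).
\]
GRH is used only in Sections~\ref{sec:cor}, \ref{sec:twist} and \ref{sec:main}, where it gives $z_\rho=x_\rho$.

The root number is $\eps_\chi=\tau(\chi)/(i^{\fa}\sqrt q)$, and the functional equation reads
\[
L(s,\chi)=\eps_\chi q^{1/2-s}X_\fa(s)L(1-s,\ov\chi),\qquad
X_\fa(s)=\pi^{s-1/2}\,\frac{\Gamma(\frac{1-s+\fa}2)}{\Gamma(\frac{s+\fa}2)}.
\]
If $R$ is entire and $O(|v|^{-2})$ in horizontal strips, the explicit formula \cite[\S5.5]{IK04} states that
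\begin{equation}\label{Weil}
\sum_\rho R\Big(\frac{\rho-1/2}{i}\Big)=\frac1{2\pi}\int R(v)\Theta_\chi(v)\md v-\frac1{\pi}\sum_k\frac{\Lambda(k)}{\sqrt k}\int R(v)\Re\chi_v(k)\md v .
\end{equation}
In particular, for fixed $\Psi\in C_c^\infty(\mathbb R)$ and $\check\Psi(x)=\int\Psi(u)e(ux)\md u$,
\begin{equation}\label{EF}
\sum_\rho\check\Psi(z_\rho)=\Psi(0)-\frac1\LL\sum_k\frac{\Lambda(k)}{\sqrt k}\Big\{\ov{\chi_t(k)}\,\Psi\Big(\frac{\log k}\LL\Big)+\chi_t(k)\Psi\Big(-\frac{\log k}\LL\Big)\Big\}+O\Big(\frac1\LL\Big).
\end{equation}
Finally, let $\alpha_{n,n'}\ll q^{o(1)}$ be any coefficients. Orthogonality and a trivial bound for the terms $n\equiv n'\pmod q$, $n\ne n'$, give
\begin{equation}\label{orth}
\sum_{n\le N}\sum_{n'\le N'}\frac{\alpha_{n,n'}}{\sqrt{nn'}}\,\E[\chi(n)\ov\chi(n')]=\sum_{\substack{n\le N,N'\\ q\nmid n}}\frac{\alpha_{n,n}}n+O\big(q^{-1+o(1)}\sqrt{NN'}\big).
\end{equation}

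\section{Proof of Corollary~\ref{cor}}\label{sec:cor}

The proof of Theorem~\ref{main} gives the slightly better bound $0.24917$. So by \eqref{RvM}, for $0<\theta\le1$ and large $q$,
\[
\big|\E[N(2\pi\theta/\LL,\chi)]-2\theta\big|\le 2\cdot0.24917+o(1).
\]
Applying this with $\theta+10^{-5}$ in place of $\theta$ proves the second assertion.

For the first, take $\theta=0.24919$, so that $\E[N(2\pi\theta/\LL,\chi)]\gg1$. Choose $\Psi$ supported in $(-1/2,1/2)$ with $\check\Psi\ge0$ on $\mathbb R$ and $\check\Psi\ge1$ on $[-1,1]$. Then \eqref{EF} at $t=0$ and \eqref{orth} give
\[
\E[N(2\pi\theta/\LL,\chi)^2]\ll1+\LL^{-2}\sum_{k\le\sqrt q}\frac{\Lambda(k)^2}{k}\ll1 .
\]
By the Cauchy--Schwarz inequality, $N(2\pi\theta/\LL,\chi)>0$ for $\gg q$ characters. \qed

\section{Averages twisted by the root number}\label{sec:root}

By a \emph{polynomial of size} $\lambda$ we mean a sum $\sum_{n\le q^\lambda}\alpha_n\chi(n)n^{-1/2}$ with coefficients $\alpha_n\ll q^{o(1)}$ that depend on $\chi$ only through its parity. Sizes are bounded and non-negative. By the divisor bound, they add under multiplication.

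\subsection{Bilinear forms}
Let $\Kl_j(r)=q^{(1-j)/2}\sum_{x_1\cdots x_j\equiv r}e((x_1+\dots+x_j)/q)$. Deligne's bound gives $|\Kl_j(r)|\le j$ for $q\nmid r$. Opening the Gauss sums, we find for $q\nmid r$ and $j\le 3$ that
\begin{equation}\label{Kl}
\E\big[\mathbf 1_{\chi(-1)=(-1)^\fa}\,\eps_\chi^j\,\ov\chi(r)\big]=\frac{i^{-j\fa}}{2\sqrt q}\big(\Kl_j(r)+(-1)^\fa\Kl_j(-r)\big)+O(q^{-3/2}).
\end{equation}
We quote two bounds for complete sums. Let $K(x)$ be one of $e(\bar x/q)$, $\Kl_2(x)$, $\Kl_3(x)$. Then for distinct $y,y'\in\mathbb F_q^\times$ and every $h\in\mathbb F_q$,
\begin{equation}\label{K1}
\sum_{x\in\mathbb F_q^\times}K(xy)\ov{K(xy')}e(hx/q)\ll\sqrt q .
\end{equation}
Also, unless $y_1,\dots,y_4\in\mathbb F_q^\times$ can be matched into two equal pairs,
\begin{equation}\label{K2}
\sum_{x\in\mathbb F_q^\times}\Kl_2(xy_1)\Kl_2(xy_2)\Kl_2(xy_3)\Kl_2(xy_4)\ll\sqrt q .
\end{equation}
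For $K(x)=e(\bar x/q)$ this is Weil's bound. The other cases are \cite[Corollary 1.6]{FKM15} for Kloosterman sheaves.

\begin{lemma}\label{bilinear}
Fix $\delta>0$, and let $P_i$ be a polynomial of size $\lambda_i$. The following averages are negligible, uniformly in the $\lambda_i$.
\begin{enumerate}
\item[(i)] $\E[\eps_\chi P_1P_2\ov{P_3}]$, and $\E[\eps_\chi^j\ov{P_1}P_2\ov{P_3}]$ for $j=2,3$, if $\lambda_1\le1-\delta$ and $\lambda_2+\lambda_3\le\frac12-\delta$.
\item[(ii)] $\E[\eps_\chi P_1P_2\ov{P_3}]$, if $\lambda_1+\lambda_3\le1-\delta$ and $2(\lambda_1+\lambda_3)+3\lambda_2\le3-\delta$.
\item[(iii)] $\E[\eps_\chi^2P_1\ov{P_2}P_3\ov{P_4}]$, if $\lambda_1+\lambda_2\le1-\delta$ and $\lambda_3+\lambda_4\le\frac14$.
\end{enumerate}
\end{lemma}

\begin{proof}
We suppress factors $q^{o(1)}$. Restrict the variable $n_i$ of $P_i$ to $(N_i/2,N_i]$, where $N_i\le q^{\lambda_i}$, and apply \eqref{Kl}. Its error term contributes $O(q^{-1/2})$, because $\sum\lambda_i\le2$. There remain sums
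\[
\mathcal B=\frac1{\sqrt{qXY}}\sum_{x,y\in\mathbb F_q^\times}\alpha(x)\alpha'(y)K(xy),
\]
in which each of $x,y$ collects one or two of the $n_i$, and $X,Y$ are the corresponding products of the $N_i$. When $N_iN_j<q$, a congruence $n_in_j'\equiv n_i'n_j$ is an equality. Hence in every case below $\|\alpha\|_1,\|\alpha\|_2^2\ll X$ and $\|\alpha'\|_1,\|\alpha'\|_2^2\ll Y$. It follows that $\|\alpha\|_{4/3}\ll X^{3/4}$.

(i) Take $x=n_1$. For the first average, $y=\pm n_2\bar n_3$ and $K(x)=e(\bar x/q)$. For the others, $y=\pm n_3\bar n_2$ and $K=\Kl_j$. Apply Cauchy--Schwarz in $x$, which runs over an interval, and complete the off-diagonal sums using \eqref{K1}. This gives
\[
|\mathcal B|^2\ll\frac{X(XY+Y^2\sqrt q)}{qXY}=\frac Xq+\frac Y{\sqrt q}.
\]

(ii) Take $x=\pm n_3\bar n_1$, $y=\bar n_2$ and $K(x)=e(x/q)$. H\"older's inequality gives $|\mathcal B|^4\ll XJ/(qY^2)$, where $J$ counts the solutions of $\bar m_1+\bar m_2\equiv\bar m_3+\bar m_4$ with $m_i\le Y<q$. We recall the argument of Heath-Brown \cite{HB78} showing that $J\ll Y^2(1+Y^{3/2}q^{-1/2})$.

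Given $\ell\not\equiv0$, choose $1\le u\le\sqrt{qY}$ and $0<|v|\le\sqrt{q/Y}$ with $u\ell\equiv v$. If $\bar m_1+\bar m_2\equiv\ell$, then $vm_1m_2-u(m_1+m_2)=qr$ with $r\ll Y^{3/2}q^{-1/2}$. Therefore $(vm_1-u)(vm_2-u)=u^2+vqr\ne0$, and each $r$ gives $q^{o(1)}$ pairs $(m_1,m_2)$. The class $\ell\equiv0$ contributes at most $Y^2$ to $J$. This proves the bound for $J$, and so
\[
|\mathcal B|^4\ll \frac Xq+\Big(\frac{X^2Y^3}{q^3}\Big)^{1/2}.
\]

(iii) Take $x=\pm n_2\bar n_1$, $y=n_4\bar n_3$ and $K=\Kl_2$. By H\"older's inequality and \eqref{K2},
\[
|\mathcal B|^4\ll\frac{X^3(qY^2+\sqrt q\,Y^4)}{(qXY)^2}=\frac Xq\Big(1+\frac{Y^2}{\sqrt q}\Big).\qedhere
\]
\end{proof}

\subsection{A sum over primes}
Under GRH, the trivial bound for the next average is $q^{o(1)}$. We need a power saving, also when the primes exceed $q$.

\begin{proposition}\label{primes}
Fix $a,b,c\ge0$ with $a+b<\frac14$ and $a+b+c<\frac54$, and fix a smooth function $V$ with compact support in $(0,c]$. If $P,P'$ are polynomials of sizes $a,b$, then
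\[
\E\Big[\eps_\chi P\ov{P'}\sum_k\frac{\Lambda(k)\chi_t(k)}{\sqrt k}V\Big(\frac{\log k}\LL\Big)\Big]
\]
is negligible.
\end{proposition}

\begin{proof}
Fix $\delta>0$ with $a+b\le\frac14-\delta$ and $a+b+c\le\frac54-2\delta$. For $k\le q^{5/4}$, Heath-Brown's identity \cite[Proposition 13.3]{IK04} gives
\[
\Lambda(k)=\sum_{j=1}^3(-1)^{j-1}\binom3j\sum_{\substack{m_1\cdots m_jn_1\cdots n_j=k\\ m_i\le q^{5/12}}}\mu(m_1)\cdots\mu(m_j)\log n_1 .
\]
Insert a smooth dyadic partition of unity in each variable, and discard the boxes that miss the support of $V$. Then separate the variables by Fourier inversion of $V$, truncated at frequency $q^{\delta/8}$.

It now suffices to bound $\E[\eps_\chi\ov{P'}\prod_iP_i]$, where the $P_i$ are at most seven polynomials, one of them $P$, whose sizes satisfy $b+\sum_i\lambda_i\le\frac54-\delta$. Every $P_i$ with $\lambda_i>\frac12$ has the form
\begin{equation}\label{smooth}
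\sum_n\frac{\chi(n)}{n^{1/2+i\xi}}W\Big(\frac n{q^{\lambda_i}}\Big),
\end{equation}
with $|\xi|\le q^{\delta/8}$, $W$ supported in $[\frac14,1]$, and $W^{(\nu)}\ll_\nu\LL$.

Suppose first that a product of some of the $P_i$ has size $\lambda$ in
\[
I=\big[\tfrac14-b-\tfrac\delta2,\ \tfrac12+\tfrac\delta2\big].
\]
Let $\lambda'\le\frac54-\delta-b-\lambda$ be the size of the product of the others. If $\lambda\le\frac12-b-\frac\delta2$, then $\lambda'\le1-\frac\delta2$ and Lemma~\ref{bilinear}(i) applies. Otherwise $\lambda\ge\frac14$, so $\lambda'+b\le1-\delta$ and $2(\lambda'+b)+3\lambda\le\frac52-2\delta+\lambda\le3-\delta$. Then Lemma~\ref{bilinear}(ii) applies.

Suppose next that there is no such product. Each $\lambda_i$ then lies below or above $I$. Those below $I$ are less than $\frac14$, while $I$ has length greater than $\frac14$. Adding them one at a time, we see that their total is less than $\frac14-b$.

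At most two $\lambda_i$ lie above $I$, and the corresponding $P_i$ have the form \eqref{smooth}. Let $\wt W$ be the Mellin transform of $W$. By the functional equation, \eqref{smooth} equals
\[
\eps_\chi q^{-i\xi}\sum_n\frac{\ov\chi(n)}{n^{1/2-i\xi}}W^*\big(nq^{\lambda_i-1}\big),\qquad
W^*(y)=\frac1{2\pi i}\int_{(0)}\wt W(z)X_\fa(\tfrac12+i\xi+z)y^z\md z .
\]
Moving the contour to the left shows that $W^*(y)\ll_A\LL\min\{1,((1+|\xi|)/y)^A\}$. So, up to $O(q^{-100})$, the sum \eqref{smooth} is $\eps_\chi$ times the conjugate of a polynomial of size $(1-\lambda_i+\frac\delta4)_+\le\frac12-\frac\delta4$.

After this substitution, Lemma~\ref{bilinear}(i) applies with $j-1$ equal to the number of large factors. Its first polynomial is the product of the dual polynomials, which has size at most $1-\frac\delta2$ (and equals $1$ if $j=1$). The other two have total size less than $\frac14$.
\end{proof}

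\section{Expressing $\E[S(t,\chi)]$ as a sum over zeros}

Beurling's function is
\[
B(z)=\Big(\frac{\sin\pi z}\pi\Big)^2\Big(\frac2z+\sum_{n\ge0}\frac1{(z-n)^2}-\sum_{n\ge1}\frac1{(z+n)^2}\Big).
\]
It is entire of exponential type $2\pi$ and majorizes $\sgn$ on $\mathbb R$, with $\int(B-\sgn)=1$; see \cite{Vaa85}. We take $\sgn0=0$. The function $B-\sinc^2$ is odd. For $\Re z\neq0$ we have $B(z)-\sgn\Re z=\pi^{-2}\sin^2(\pi z)E(z)$, where
\[
E(z)=\frac2z-\sum_{n\ge1}\frac2{(z+n)^2}\quad(\Re z>0),\qquad
E(z)=\frac2z+\sum_{n\ge0}\frac2{(z-n)^2}\quad(\Re z<0).
\]

\begin{lemma}\label{Beurling}
For real $y$ and complex $z$,
\[
B(y)-\sgn y\ge\frac{\sin^2\pi y}{\pi^2(y^2+\frac y3+\frac18)},\qquad
\Re B(z)-\sgn\Re z\ge-2(\Im\sinc z)^2 .
\]
\end{lemma}

\begin{proof}
Let $T(y)=y^2+\frac y3+\frac18>0$. If $y>0$ or $y<-1$, then
\[
E(y)-E(y+1)=\frac2{y(y+1)^2},\qquad \frac1{T(y)}-\frac1{T(y+1)}=\frac{2(y+\frac23)}{T(y)T(y+1)} .
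\]
Moreover
\[
T(y)T(y+1)-y(y+1)^2(y+\tfrac23)=\frac{(y+2)^2}{36}+\frac{41}{576}>0 .
\]
Thus $E-1/T$ decreases at each unit step away from the origin. It tends to $0$, so it is positive. This gives the first inequality, the case $y=0$ being trivial.

For the second, let $\psi(v)=v/(e^v-1)$. This function is convex, with $\int_0^\infty\psi''=\frac12$. For $\Re z>0$, two integrations by parts give
\[
z^2E(z)=2z^2\int_0^\infty e^{-zv}(1-\psi(v))\md v=1-2\int_0^\infty e^{-zv}\psi''(v)\md v .
\]
Hence $|B(z)-\sinc^2z-\sgn\Re z|\le|\sinc z|^2$. By oddness the same holds for $\Re z<0$. Now use $|w|^2-\Re(w^2)=2(\Im w)^2$ with $w=\sinc z$. On the imaginary axis, $\Re B(z)=\sinc^2z\geq0$.
\end{proof}

The next identity keeps the sum over zeros that one discards in proving \eqref{quarter}.

\begin{proposition}[cf.\ \cite{GG07,Zha25}]\label{identity}
For fixed $0<\Delta\le2$,
\[
\E[S(t,\chi)]=\frac1{2\Delta}-\frac12\,\E\Big[\sum_\rho\big(\Re B(\Delta z_\rho)-\sgn x_\rho\big)\Big]+O\Big(\frac1\LL\Big).
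\]
\end{proposition}

\begin{proof}
Put
\[
R(v)=\frac12\sum_\pm B\Big(\frac{\Delta\LL}{2\pi}(t\pm v)\Big),\qquad I(v)=\frac12\sum_\pm\sgn(t\pm v).
\]
Then $R-I\ge0$ on $\mathbb R$, its integral is $2\pi/(\Delta\LL)$, and $\frac1{2\pi}\int(R-I)\Theta_\chi=1/\Delta+O(1/\LL)$. By \eqref{RvM},
\[
\sum_\rho I(\gamma)=\frac1{2\pi}\int I\Theta_\chi+S(t,\chi)+S(t,\ov\chi).
\]
This holds for all real $t$, since $S(-t,\chi)=-S(t,\ov\chi)$. Subtract it from \eqref{Weil}, take real parts and average. The two choices of sign contribute equally to the sum over zeros, by the symmetry $\chi\mapsto\ov\chi$. So it remains to bound the mean of the prime sum.

The integral $\int R(v)k^{iv}\md v$ vanishes for $k>q^\Delta$. Otherwise it is $O(1/\log k)$, by comparison with $I$. The mean of the prime sum is therefore
\[
\ll\sum_{k\le q^2}\frac{\Lambda(k)}{\sqrt k\log k}\Big(\mathbf 1_{k\equiv1\,(q)}+\frac1q\Big)\ll\frac1\LL .
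\]
Here the terms $k\equiv 1$ with $k\le q^{3/2}$ are bounded trivially, and larger primes by the Brun--Titchmarsh inequality. For higher powers we use that $p^\nu\equiv1$ has at most $\nu$ solutions $p\le q$.
\end{proof}

Since $\E[S(t,\chi)]$ is odd in $t$, both theorems will follow from upper bounds for it.

\section{Twisted sums over zeros}\label{sec:twist}

Write $\langle G\rangle=\E\big[\sum_\rho G(x_\rho)\big]$, where $G$ may depend on $\chi$. Consider the open sets of points $(a,b,u)$ with $a,b>0$ given by
\[
\Omega_1=\{a+b<\tfrac12,\ 0<u<1-a-b\},\quad
\Omega_2=\{a+b+|u|<\tfrac14\},\quad
\Omega_3=\Omega_2\cap\{u<0\}.
\]
A \emph{block} is a product $F_1(a)F_2(b)F_3(u)$ of real functions in $C_c^\infty(\mathbb R)$. Let $\mathcal F$ be the real span of the blocks supported in $\Omega_1$ or in $\Omega_2$. Let $\mathcal H\subset\mathcal F$ be the real span of those supported in $\Omega_3$.

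For coprime $m,n$ put
\[
c(m/n)=\frac{\mu(m)\sqrt m}{\varphi(m)\sqrt n},\qquad\text{and let}\qquad \omega_\chi=\eps_\chi q^{-it}X_\fa(\tfrac12+it).
\]
Thus $\omega_\chi/\eps_\chi$ has modulus $1$ and depends on $\chi$ only through its parity. Our weight is
\[
g_F(x)=\frac{\omega_\chi}\LL\sum_{(m,n)=1}c(m/n)\chi_t(m)\ov{\chi_t(n)}\int F\Big(\frac{\log m}\LL,\frac{\log n}\LL,u\Big)e(ux)\md u,\qquad F\in\mathcal F .
\]
The main terms are simplest in the coordinates $(a,b,w)$, where $w=u-a+b$. In these coordinates, define
\begin{gather*}
\ell(F)=\iint F\big|_{w=0}\md a\md b,\\
Q(F)=\iiint F^2\md a\md b\md w+\iint\Big(\int F\md a\Big)^2\md b\md w-\iint\Big(\int F\md b\Big)^2\md a\md w,
\end{gather*}
and let $Q(F,\wt F)$ be the associated symmetric bilinear form.

\begin{proposition}\label{means}
For fixed $F,\wt F\in\mathcal F$ and $H\in\mathcal H$, as $q\to\infty$,
\begin{enumerate}
\item[(a)] $\langle g_F\,\ov{g_{\wt F}}\rangle=Q(F,\wt F)+o(1)$;
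\item[(b)] $\langle g_F\,g_H\rangle=o(1)$;
\item[(c)] $\langle e(-x)g_F\rangle=o(1)$;
\item[(d)] $\langle e(x)g_F\rangle=-\ell(F)+o(1)$.
\end{enumerate}
\end{proposition}

By linearity we may assume that all the functions are blocks. Then $g_F=\omega_\chi\PP_F\check F_3$, where
\[
\PP_F=\frac1\LL\sum_{(m,n)=1}c(m/n)\Phi(m/n)\chi_t(m)\ov{\chi_t(n)},\qquad \Phi(m/n)=F_1\Big(\frac{\log m}\LL\Big)F_2\Big(\frac{\log n}\LL\Big).
\]
Let $a^+,b^+,u^+$ be the largest points of the supports of $F_1,F_2,F_3$, and let $u^-$ be the smallest point of the support of $F_3$. The support of $F$ is a product set, so
\begin{equation}\label{corner}
a^++b^+<\tfrac12,\qquad a^++b^++|u^\pm|<1,\qquad u^->-\tfrac14 .
\end{equation}
Detecting $(m,n)=1$ by M\"obius inversion gives
\begin{equation}\label{split}
\PP_F=\frac1\LL\sum_{d\le q}\frac{\mu(d)}d\,P_d\ov{P_d'},
\end{equation}
where $P_d,P'_d$ are polynomials of sizes $a^+,b^+$, uniformly in $d$.

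Next, let $U$ be smooth and compactly supported in $(0,\infty)^2$. Summing first over $n$, and then using $\sum_{m\le M}\mu(m)^2/\varphi(m)=\log M+O(1)$, we get
\begin{equation}\label{density}
\frac1{\LL^2}\sum_{(m,n)=1}c(m/n)^2\,U\Big(\frac{\log m}\LL,\frac{\log n}\LL\Big)=\iint U+o(1).
\end{equation}
With \eqref{orth} this gives $\E[|\PP_F|^2]\ll1$. Hence the error term of \eqref{EF} contributes $o(1)$ to each part of the proposition.

\subsection{Proof of (a)}
Apply \eqref{EF} with $\Psi(v)=\int F_3(u+v)\wt F_3(u)\md u$, and then \eqref{orth}. By \eqref{corner} the product of all the variables is at most $q^{2-\eta}$ for some fixed $\eta>0$, so only the diagonal survives. Let $r$ run over the positive rationals, put $v_k=\log k/\LL$, and let $\wt\Phi$ correspond to $\wt F$. We obtain
\begin{multline*}
\langle g_F\ov{g_{\wt F}}\rangle=\frac{\Psi(0)}{\LL^2}\sum_rc(r)^2\Phi(r)\wt\Phi(r)\\
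-\frac1{\LL^3}\sum_k\frac{\Lambda(k)}{\sqrt k}\sum_rc(r)c(kr)\big\{\Psi(v_k)\Phi(kr)\wt\Phi(r)+\Psi(-v_k)\Phi(r)\wt\Phi(kr)\big\}+o(1).
\end{multline*}
The first term tends to $\iiint F\wt F$ by \eqref{density}.

In the second, write $r=m/(k_2n)$ and $kr=k_1m/n$ in lowest terms, with $k_1k_2=k$. Then $c(r)c(kr)\ll k^{-1/2}c(m/n)^2$. So proper prime powers $k$, and primes $k$ dividing $mn$, contribute $O(1/\LL)$. For a prime $k=p\nmid mn$,
\[
\frac{c(r)c(kr)}{c(m/n)^2}=-\frac{\sqrt p}{p-1}\quad\text{if }k_1=p,\qquad\qquad
\frac{c(r)c(kr)}{c(m/n)^2}=\frac1{\sqrt p}\quad\text{if }k_2=p .
\]
By \eqref{density} and Mertens' theorem, the terms containing $\Psi(v_k)$ therefore tend to
\[
\int_0^\infty\!\!\iiint\big\{F(a+v,b,u+v)\wt F(a,b,u)-F(a,b,u+v)\wt F(a,b+v,u)\big\}\md a\md b\md u\md v .
\]
The terms containing $\Psi(-v_k)$ give the same expression with $F$ and $\wt F$ exchanged. In each product both factors have the same value of $w$. Adding the two expressions gives the second and third terms of $Q(F,\wt F)$. \qed

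\subsection{Proofs of (b) and (c)}
For (b), apply \eqref{EF} with $\Psi=F_3*H_3$. This function is supported in $[-\frac12,u^+]$. So the prime sums are polynomials, or conjugates of polynomials, of size $\max(\frac12,u^+)$. By \eqref{corner},
\[
a^++b^++\max(\tfrac12,u^+)<1 .
\]
The two polynomials in the decomposition \eqref{split} of $\PP_H$ have total size less than $\frac14$. We take them as $P_3,P_4$ in Lemma~\ref{bilinear}(iii), and absorb the prime sum and $\PP_F$ into $P_1\ov{P_2}$. Every term is then negligible, including the one containing $\Psi(0)$.

For (c), apply \eqref{EF} with $\Psi(v)=F_3(v+1)$, which is supported in $v<0$. We must bound
\[
\E\Big[\omega_\chi\PP_F\sum_k\frac{\Lambda(k)\chi_t(k)}{\sqrt k}F_3\Big(1-\frac{\log k}\LL\Big)\Big].
\]
The sum over $k$ has size $1-u^-$. Insert \eqref{split}. If $F$ is supported in $\Omega_1$, then $u^->0$ and $a^++b^+<\frac12$, so Lemma~\ref{bilinear}(i) applies. If $F$ is supported in $\Omega_2$, then $a^++b^+<\frac14$ and $a^++b^++1-u^-<\frac54$, so Proposition~\ref{primes} applies. \qed

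\subsection{Proof of (d)}
Apply \eqref{EF} with $\Psi(v)=F_3(v-1)$, and then \eqref{Kl} with $j=1$. By \eqref{corner}, the error term of \eqref{Kl} is negligible. So are the terms with $(k,mq)>1$, since $k>q^{3/4}$. Hence
\begin{multline}\label{dstart}
\langle e(x)g_F\rangle=-\frac1{2\LL^2}\sum_{\fa\in\{0,1\}}\frac{X_\fa(\frac12+it)}{i^{\fa}q^{1/2+it}}\\
\times\sum_m\frac{\mu(m)m^{1/2-it}}{\varphi(m)}F_1\Big(\frac{\log m}\LL\Big)\big(\Sigma_+(m)+(-1)^\fa\Sigma_-(m)\big)+o(1),
\end{multline}
where
\[
\Sigma_\pm(m)=\sum_{(nk,m)=1}\frac{\Lambda(k)}{(nk)^{1/2-it}}F_2\Big(\frac{\log n}\LL\Big)F_3\Big(\frac{\log k}\LL-1\Big)e\Big(\pm\frac{nk\bar m}q\Big).
\]
By reciprocity,
\[
e\Big(\pm\frac{nk\bar m}q\Big)=e\Big(\mp\frac{nk\bar q}m\Big)e\Big(\pm\frac{nk}{mq}\Big)=\frac1{\varphi(m)}\sum_{\psi\bmod m}\tau(\ov\psi)\psi(\mp nk\bar q)\,e\Big(\pm\frac{nk}{mq}\Big).
\]
Here $|\tau(\ov\psi)|\le\sqrt m$, and $\tau(\psi_0)=\mu(m)$ for the principal character $\psi_0$.

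Take a smooth dyadic partition of unity in $y=nk$, and write each of the $O(\LL)$ pieces as
\[
W(y/Y)\,e(\pm y/mq)=\int\theta(\xi)y^{i\xi}\md\xi .
\]
Put $T=1+q^{b^++u^+}/m$, so that $Y/mq\ll T$. Plancherel's theorem gives $\int|\theta(\xi)|^2(1+|\xi|/T)^2\md\xi\ll1$. Thus, for small fixed $\eta>0$,
\[
\int|\theta(\xi)|(1+|\xi|)^{2\eta}\md\xi\ll T^{1/2+2\eta},\qquad\int|\theta(\xi)|(1+|\xi|)^{2\eta-1}\md\xi\ll1 .
\]
By GRH, $L(s,\psi)$ and $L'/L(s,\psi)$ are $\ll(q(1+|s|))^{o(1)}$ on every fixed line $\frac12<\Re s<1$; see \cite[\S5.7]{IK04}. Mellin inversion therefore gives, with $s=\frac12-i(t+\xi)$,
\begin{gather*}
\sum_n\frac{\psi(n)}{n^{s}}F_2\Big(\frac{\log n}\LL\Big)\ll(q(1+|\xi|))^{\eta}\Big(1+\mathbf 1_{\psi=\psi_0}\frac{q^{b^+/2}}{1+|\xi|}\Big),\\
\sum_k\frac{\Lambda(k)\psi(k)}{k^{s}}F_3\Big(\frac{\log k}\LL-1\Big)=\mathbf 1_{\psi=\psi_0}\int_0^\infty F_3\Big(\frac{\log y}\LL-1\Big)\frac{\md y}{y^{s}}+O\big((q(1+|\xi|))^{\eta}\big).
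\end{gather*}
The last error term contributes $\ll q^{O(\eta)}(\sqrt{mT}+q^{b^+/2}/m)$ to $\Sigma_\pm(m)$. Its contribution to \eqref{dstart} is
\[
\ll q^{-1/2+O(\eta)}\big(q^{a^+}+q^{(a^++b^++u^+)/2}+q^{b^+/2}\big),
\]
which is negligible by \eqref{corner} when $\eta$ is small enough.

In the main term we undo the Mellin transform and rescale the variable of integration by $mq/n$. Write $a=\log m/\LL$ and $b=\log n/\LL$. The main term of $i^{-\fa}(\Sigma_+(m)+(-1)^\fa\Sigma_-(m))$ becomes
\[
\frac{\mu(m)}{\varphi(m)}(mq)^{1/2+it}\sum_{(n,m)=1}\frac{F_2(b)}n\int_0^\infty F_3\Big(a-b+\frac{\log y}\LL\Big)\,2\cos\Big(2\pi y-\frac{\pi\fa}2\Big)\frac{\md y}{y^{1/2-it}} .
\]
Replacing the value of $F_3$ by $F_3(a-b)$ changes the integral by $O(1/\LL)$. To see this, estimate trivially on $(0,1)$ and integrate by parts once on $(1,\infty)$. Also
\[
\int_0^\infty2\cos\Big(2\pi y-\frac{\pi\fa}2\Big)y^{s-1}\md y=\frac1{X_\fa(s)},\qquad0<\Re s<1 .
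\]
All the phases in \eqref{dstart} now cancel, and we are left with
\[
\langle e(x)g_F\rangle=-\frac1{\LL^2}\sum_{(m,n)=1}c(m/n)^2F(a,b,a-b)+o(1).
\]
An application of \eqref{density} finishes the proof. \qed

\section{Proofs of Theorems~\ref{main} and \ref{noGRH}}

\subsection{Proof of Theorem~\ref{main}}\label{sec:main}
Proposition~\ref{identity} with $\Delta=2$ and Lemma~\ref{Beurling} give
\begin{equation}\label{defect}
\E[S(t,\chi)]\le\frac14-\frac12\Big\langle\frac{\sin^22\pi x}{W(x)}\Big\rangle+o(1),\qquad W(x)=\Big(2\pi x+\frac\pi6\Big)^2+\frac{7\pi^2}{72}.
\end{equation}
Let $F\in\mathcal F$ be non-zero, let $f=\partial F/\partial u\in\mathcal F$, and let $h\in\mathcal H$. By parts (c) and (d) of Proposition~\ref{means},
\[
\langle\sin(2\pi x)\Im g_F\rangle=\tfrac12\ell(F)+o(1).
\]
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{CS}
\frac{\ell(F)^2}4+o(1)\le\Big\langle\frac{\sin^22\pi x}{W(x)}\Big\rangle\,\big\langle W(x)(\Im g_F)^2\big\rangle .
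\end{equation}

Integration by parts shows that $2\pi x\,g_F=ig_f$. Hence $(2\pi x+\frac\pi6)\Im g_F=\Re G$, where $G=g_f-\frac{\pi i}6g_F$. We cannot evaluate $\langle G^2\rangle$, but we can eliminate it by adding a square:
\[
(\Re G)^2\le(\Re G)^2+(\Im(G-g_h))^2=\tfrac12|G|^2+\tfrac12|G-g_h|^2+\tfrac12\Re\big((2G-g_h)g_h\big).
\]
The last term contributes $o(1)$ by Proposition~\ref{means}(b). The others are given by Proposition~\ref{means}(a), and the cross terms with $g_F$ drop out because $Q$ is real. Using also $(\Im g_F)^2\le|g_F|^2$, we get
\[
\big\langle W(x)(\Im g_F)^2\big\rangle\le\frac12Q(f)+\frac12Q(f-h)+\frac{\pi^2}8Q(F)+o(1).
\]
Together with \eqref{defect} and \eqref{CS}, this proves
\begin{equation}\label{master}
\E[S(t,\chi)]\le\frac14-\frac{\ell(F)^2}{4Q(f)+4Q(f-h)+\pi^2Q(F)}+o(1).
\end{equation}

\emph{Choice of $F$ and $h$.} Rescale by $(\alpha,\beta,\nu)=4(a,b,w)$. On the triangle $\alpha,\beta>0$, $\alpha+\beta<2$, put
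\[
p=2-\alpha,\qquad\delta=\max(\alpha-\beta,\,1-2\beta,\,0).
\]
Define $f=f_-+f_+$ and $h$ by
\[
f_-=p\,\mathbf 1_{-\delta<\nu<0},\qquad f_+=-\frac\delta2\,\mathbf 1_{0<\nu<2p},\qquad h=f_-\mathbf 1_{\nu<\beta-\alpha},
\]
and let them vanish off the triangle. Let $F=\int_{-\infty}^wf$. As a function of $\nu$, the function $4F$ is a tent with base $(-\delta,2p)$ and with height $p\delta$ at $\nu=0$. The base is the interval $\min(0,a+b-\frac14)<u<1-a-b$, which is the section of $\Omega_1\cup\Omega_2$. Also $h$ vanishes outside $\Omega_3$.

These functions are not smooth, but they may be used in \eqref{master}. Indeed, $Q$ is continuous on $L^2$, and $\ell(F)=\iiint_{w<0}f$ is continuous in $f$. Replace $F$ by $(F-\eta)_+$, restrict $(a,b)$ to a compact subset of the triangle, and mollify. Then use a partition of unity and approximate each piece in $C^1$ by sums of blocks. This gives elements of $\mathcal F$ that converge to $F$ in $L^2$, with $u$-derivatives converging to $f$. Similarly $h$ is an $L^2$-limit of elements of $\mathcal H$.

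\emph{Evaluation.} For $j\geq1$ the moments $m_j(\alpha)=\int\delta^j\md\beta$ are
\[
m_j=\frac{1+(2\alpha-1)_+^{j+1}}{2(j+1)}\quad(0<\alpha<1),\qquad
m_j=\frac{\alpha^{j+1}-(2\alpha-2)^{j+1}}{j+1}\quad(1<\alpha<2).
\]
Hence
\[
4^3\ell(F)=\int_0^2pm_1\md\alpha=\frac{137}{192},\qquad
4^5\iiint F^2\md a\md b\md w=\frac13\int_0^2(p^2m_3+2p^3m_2)\md\alpha=\frac{997}{1440}.
\]
Since $a$ ranges over an interval of length $\frac12$, we have $Q(F)\le\frac32\iiint F^2$.

For a function $\phi$, let $I_0,I_1,I_2$ be the three integrals in the definition of $Q(\phi)$, taken in the variables $\alpha,\beta,\nu$. Then $4^4Q(\phi)=4I_0+I_1-I_2$. We list the inner integrals, writing $v=-\nu>0$ in the first two cases.
\begin{itemize}
\item For $\phi=f_--h$, we have $\int\phi\md\alpha=\frac12((2-\beta-v)^2-\beta^2)$ when $v<2-2\beta$, and $\int\phi\md\beta=p\min(\alpha-v,p)_+$.
\item For $\phi=f_-$ they are the same, except that $\int\phi\md\alpha=2-\frac12\beta^2$ when $v<1-2\beta$, and $\int\phi\md\beta=p\max(\alpha-v,\frac{1-v}2)_+$ when $\alpha<1$.
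\item For $\phi=f_+$, we have $\int\phi\md\alpha=-\frac12\int_0^{2-\max(\beta,\nu/2)}\delta\md\alpha$ when $0<\nu<4$, and $\int\phi\md\beta=-\frac12m_1$ when $0<\nu<2p$.
\end{itemize}
Integrating these piecewise polynomials gives the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|c}
\phi&I_0&I_1&I_2&4I_0+I_1-I_2\\ \hline
f_+&55/192&43/120&287/1920&1.35468\ldots\\
f_-&803/960&1387/1280&71/192&4.05963\ldots\\
f_--h&7/15&4/9&11/45&2.06666\ldots
\end{array}
\]
The ranges $\nu>0$ and $\nu<0$ do not interact in $Q$. Therefore
\[
4^3\big(4Q(f)+4Q(f-h)+\pi^2Q(F)\big)\le2\cdot1.3547+4.0597+2.0667+\frac{3\pi^2}{32}\cdot\frac{997}{1440}<9.48 .
\]
The saving in \eqref{master} is thus greater than
\[
\frac{(137/192)^2}{64\cdot9.48}>0.000839 .
\]
So $\E[S(t,\chi)]<0.24917$ for all large $q$, uniformly for $|t|\le1$. Replacing $t$ by $-t$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{noGRH}}
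Let
\[
C=\sup_{T\ge1}\,\limsup_{q\to\infty}\,\sup_{|t|\le T}|\E[S(t,\chi)]|,
\]
which is finite by Selberg's theorem. Convexity of $\sinh$ and the second mean value theorem give
\[
|\Im\sinc(x+iy)|=\Big|\int_0^1\sin(\pi xv)\sinh(\pi yv)\md v\Big|\le\sinh(\pi|y|)\min\Big(\frac12,\frac2{\pi|x|}\Big).
\]
Take $\Delta=0.08$. We may write
\[
\min\Big(\frac14,\frac4{(\pi\Delta x)^2}\Big)=\int\mathbf 1_{|x|\le X}\md\nu(X),
\]
where $\nu$ is a positive measure on $X\ge4/(\pi\Delta)$ with $\int\md\nu=\frac14$ and $\int2X\md\nu=4/(\pi\Delta)$. By Proposition~\ref{identity} and Lemma~\ref{Beurling},
\begin{equation}\label{offline}
\E[S(t,\chi)]\le\frac1{2\Delta}+\int\E\Big[\sum_{|x_\rho|\le X}\sinh^2(\pi\Delta y_\rho)\Big]\md\nu(X)+o(1).
\end{equation}

By Montgomery's density theorem \cite[Theorem 12.1]{Mon71}, the family has $\ll(qT)^{3/2-\sigma}\log^{14}(qT)$ zeros with $\beta\ge\sigma\ge\frac12$ and $|\gamma|\le T$, for $T\ge2$. So the integrand in \eqref{offline} is $\ll X\log^{15}(qX)$, and the range $X>q^{0.004}$ is negligible.

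For smaller $X$ we use \cite[Theorem 2]{HZ25}. It states that if $0<2\kappa<\eps\le\frac14$ are fixed and $q$ is large, then the number of zeros in the family with $\beta\ge\sigma$ and $t_1\le\gamma\le t_2$ is less than
\[
\Big(4.79\kappa+\frac{4.12}{2\tau-1.73/\kappa}\Big)\tau\,q^{1-2\kappa(\sigma-1/2)},\qquad\tau=(t_2-t_1)\LL,
\]
provided that $\sigma\ge\frac12+\frac5{8\kappa\LL}$, $\tau\ge1.73/\kappa$ and $|t_1|,|t_2|\le q^{1/4-\eps}$. Take $\kappa=0.12$, $\eps=0.245$ and $\tau=4\pi X\ge200$. Since the zeros are symmetric about the critical line,
\[
\E\big[\#\{\rho:|x_\rho|\le X,\ |y_\rho|\ge y\}\big]\le7.4\cdot2X\,e^{-3y/2}\qquad(y\ge y_0:=0.83).
\]
By the argument principle and Selberg's theorem, the mean number of all zeros with $|x_\rho|\le X$ is $O(X)$ in this range. For fixed $X$ it is at most $2X+2C+o(1)$.

Now insert
\[
\sinh^2(\pi\Delta y_\rho)\le\sinh^2(\pi\Delta y_0)+\pi\Delta\int_{y_0}^\infty\mathbf 1_{|y_\rho|\ge y}\sinh(2\pi\Delta y)\md y
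\]
into \eqref{offline}. Dominated convergence gives
\[
C\le\frac1{2\Delta}+\sinh^2(\pi\Delta y_0)\Big(\frac4{\pi\Delta}+\frac C2\Big)+29.6\int_{y_0}^\infty e^{-3y/2}\sinh(2\pi\Delta y)\md y .
\]
Here $\sinh^2(\pi\Delta y_0)<0.045$, and the integral is less than $0.172$. Hence $C\le12.1+0.0225\,C$, and so $C<12.4$. \qed

\end{document}
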